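\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
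\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of continuous in time bubbling]{A short proof of continuous in time bubbling\\ for the harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jendrej, Lawrie and Schlag proved that a finite energy harmonic map heat flow from $\R^2$ to $\Sp^2$ approaches the family of multi-bubble configurations in continuous time, and that it bubbles along a subsequence of any sequence of times. We give a short proof of both theorems. The gradient part of the current $u\times\na u$ solves a linear heat equation whose source is controlled by the energy dissipation, and therefore converges strongly in $L^2$. The Hardy space estimate for Jacobians then yields the decomposition. Neither collision intervals nor the classical bubbling theorem for maps of small tension are needed.
\end{abstract}

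\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

For maps from the plane to the unit sphere $\Sp^2\subset\R^3$, the harmonic map heat flow of Eells and Sampson~\cite{ES} reads
\begin{equation}\label{eq:hmhf}
\p_t u=\Delta u+|\na u|^2u,\qquad u(0)=u_0 .
\end{equation}
Write $e(v):=\frac12|\na v|^2$, $E(v;\Omega):=\int_\Omega e(v)\,\ud x$ and $E(v):=E(v;\R^2)$. The data are taken in
\[
\E:=\{v\in H^1_{\loc}(\R^2;\R^3)\;:\;|v|=1\text{ a.e.},\ E(v)<\infty\}.
\]
By the work of Struwe~\cite{Struwe85}, each $u_0\in\E$ launches a unique solution on a maximal interval $[0,T_+)$, and
\begin{equation}\label{eq:energy}
E(u(t))+\int_s^t\|\p_tu(\tau)\|_{L^2}^2\,\ud\tau=E(u(s)),\qquad 0\le s\le t<T_+ .
\end{equation}
By a \emph{harmonic map} we mean a stationary solution in $\E$. Such a map $\om$ is smooth and has a limit $\om(\infty)$ at infinity; see Theorem~\ref{thm:hm}.

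We treat finite time blow-up and global solutions together, by means of the self-similar scale
\[
\sigma(t):=\sqrt{T_+-t}\quad\text{if }T_+<\infty,\qquad\qquad \sigma(t):=\sqrt t\quad\text{if }T_+=\infty .
\]
Open discs are written $D(y,r)$, and $A_R(y,r):=D(y,Rr)\setminus D(y,r/R)$ for $R>1$.

\subsection{Statement of the results}

The two theorems below are due to Jendrej, Lawrie and Schlag~\cite{JLS}. The contribution of this paper is their proof.

\begin{mainthm}[Bubbling along every sequence of times]\label{thm:1}
Let $u$ solve \eqref{eq:hmhf} with $u_0\in\E$. If $T_+<\infty$, there are a map $u^*\in\E$ and a finite non-empty set $\Sigma\subset\R^2$ with the property below. If $T_+=\infty$, the property holds with $u^*$ constant and $\Sigma=\{0\}$.

Every sequence $t_n\to T_+$ has a subsequence for which there exist $M\ge0$, non-constant harmonic maps $\om_1,\dots,\om_M$, and parameters $(a_{j,n},\lam_{j,n})\in\R^2\times(0,\infty)$ such that, with $\om_{j,n}(x):=\om_j\big((x-a_{j,n})/\lam_{j,n}\big)$, the following hold as $n\to\infty$.
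\begin{enumerate}[(i)]
\item We have $E\big(u(t_n)-u^*-\sum_{j=1}^M(\om_{j,n}-\om_j(\infty))\big)\to0$, and for $j\ne k$,
\begin{equation}\label{eq:orth}
\frac{\lam_{j,n}}{\lam_{k,n}}+\frac{\lam_{k,n}}{\lam_{j,n}}+\frac{|a_{j,n}-a_{k,n}|}{\lam_{j,n}}\to\infty .
\end{equation}
\item For each $j$ there is $x_j\in\Sigma$ with $(|a_{j,n}-x_j|+\lam_{j,n})/\sigma(t_n)\to0$. If $T_+<\infty$, every point of $\Sigma$ is one of the $x_j$.
\item Let $\calK_j$ be the set of $k$ such that $\lam_{k,n}/\lam_{j,n}\to0$ and $|a_{k,n}-a_{j,n}|/\lam_{j,n}$ is bounded. For each $j$ and every $R>1$,
\[
\|u(t_n)-\om_{j,n}\|_{L^\infty\left(D(a_{j,n},R\lam_{j,n})\setminus\bigcup_{k\in\calK_j}D(a_{k,n},\lam_{j,n}/R)\right)}\to0 .
\]
\item For each $x\in\Sigma$ there is $p_x\in\Sp^2$ such that $\|u(t_n)-p_x\|_{L^\infty(A_R(x,\sigma(t_n)))}\to0$ for every $R>1$.
\end{enumerate}
\end{mainthm}

\begin{rem}
The sets in (iii) and (iv) increase with $R$. By a diagonal argument, both limits persist when $R$ is replaced by any sequence $r_n\to\infty$ that grows slowly enough. To recover the wording of \cite[Theorem~1]{JLS}, group the bubbles according to $x_j$, excise the discs $D(a_{k,n},\lam_{j,n}/r_n)$ with $k\in\calK_j$, and set $\xi_n=\sigma(t_n)/r_n$, $\nu_n=r_n\sigma(t_n)$. Note that $k\in\calK_j$ implies $k\neq j$ and $x_k=x_j$.
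\end{rem}

\begin{rem}
Along sequences of times chosen so that $\sigma(t_n)\|\p_tu(t_n)\|_{L^2}\to0$, bubbling was established by Struwe~\cite{Struwe85}, Qing~\cite{Qing}, Ding--Tian~\cite{DT}, Wang~\cite{Wang}, Qing--Tian~\cite{QT}, Lin--Wang~\cite{LW} and Topping~\cite{Topping}. Arbitrary sequences were treated by Song--Waldron~\cite{SW} under an additional stress-energy bound or for almost-holomorphic maps, and by Jendrej--Lawrie~\cite{JL} in equivariant symmetry. Rupflin--Waldron--Woodward~\cite[Section~1]{RWW} remark, without details, that parabolic estimates allow the bubble-tree construction to be carried out at arbitrary times. The delicate point at such times is to show that no energy remains once the bubbles have been removed.
\end{rem}

The main theorem of \cite{JLS} is phrased in terms of a distance to the multi-bubble family, which we now recall. Fix $\gamma_0\in(0,2\pi)$.

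\begin{defn}[Scale and center]\label{def:scale}
The \emph{scale} $\lam(\om)$ of a non-constant harmonic map $\om$ is the infimum of the radii of the discs $D$ with $E(\om;D)\ge E(\om)-\gamma_0$. Its \emph{center} $a(\om)$ is a point, chosen once and for all, such that $D(a(\om),\lam(\om))$ is one of these discs.
\end{defn}

\begin{defn}[Distance to the multi-bubble family]\label{def:d}
Let $v\in\E$, $y\in\R^2$ and $\rho>0$. A \emph{configuration} consists of a point $p\in\Sp^2$, non-constant harmonic maps $\om_1,\dots,\om_M$ with $M\ge0$, and positive radii $\xi,\nu,\xi_j,\nu_j$. Abbreviate $a_j=a(\om_j)$ and $\lam_j=\lam(\om_j)$. The configuration is \emph{admissible} if $\xi\le\rho\le\nu$, $\xi_j<\lam_j$ and $D(a_j,\nu_j)\subset D(y,\xi)$ for all $j$. In that case put
\[
\calI_j:=\{k\ne j: D(a_k,\xi_j)\subset D(a_j,\nu_j)\},\qquad D_j^*:=D(a_j,\nu_j)\setminus\bigcup_{k\in\calI_j}D(a_k,\xi_j),
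\]
and
\begin{align*}
\bfd:={}&E\Big(v-p-\sum_j(\om_j-\om_j(\infty));D(y,\rho)\Big)+\sum_j\|v-\om_j\|_{L^\infty(D_j^*)}\\
&+\|v-p\|_{L^\infty(D(y,\nu)\setminus D(y,\xi))}+E\big(v;D(y,\nu)\setminus D(y,\xi)\big)\\
&+\sum_{j\ne k}\Big(\frac{\lam_j}{\lam_k}+\frac{\lam_k}{\lam_j}+\frac{|a_j-a_k|}{\lam_j}\Big)^{-1}+\sum_j\frac{\lam_j}{\dist(a_j,\p D(y,\xi))}\\
&+\frac\xi\rho+\frac\rho\nu+\sum_j\Big(\frac{\lam_j}{\nu_j}+\frac{\xi_j}{\lam_j}\Big)+\sum_j\sum_{k\in\calI_j}\frac{\xi_j}{\dist(a_k,\p D(a_j,\nu_j))}.
\end{align*}
The infimum of $\bfd$ over all admissible configurations is denoted $\bde(v;D(y,\rho))$.
\end{defn}

\begin{mainthm}[Bubbling in continuous time]\label{thm:2}
Let $u$ solve \eqref{eq:hmhf} with $u_0\in\E$, and let $\gamma_0\in(0,2\pi)$ be arbitrary. For every $y\in\R^2$,
\begin{equation}\label{eq:main}
\lim_{t\to T_+}\bde\big(u(t);D(y,\sigma(t))\big)=0 .
\end{equation}
More generally, let $t_n\to T_+$, $y_n\in\R^2$ and $0<\rho_n\le\sigma(t_n)$, and suppose that
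\begin{equation}\label{eq:hyp}
\lim_{n\to\infty}E\big(u(t_n);A_R(y_n,\rho_n)\big)=0\qquad\text{for every }R>1 .
\end{equation}
Then $\lim_{n\to\infty}\bde\big(u(t_n);D(y_n,\rho_n)\big)=0$.
\end{mainthm}

\begin{rem}
This contains \cite[Theorem~2]{JLS}. There $\gamma_0$ is small, the discs satisfy $D(y_n,R_n\rho_n)\subset D(y,\sigma(t_n))$ with $R_n\to\infty$, and the energy vanishes on $D(y_n,\beta_n\rho_n)\setminus D(y_n,\alpha_n\rho_n)$ for some $\alpha_n\to0$, $\beta_n\to\infty$. These assumptions imply \eqref{eq:hyp}, and $\rho_n\le\sigma(t_n)$ for large $n$. As in \cite{JLS}, nothing is claimed about uniqueness of the bubbles or about uniform convergence on the necks.
\end{rem}

\subsection{Summary of the proof}

The argument of \cite{JLS} starts from the classical bubbling theorem for maps of small tension. It selects collision intervals of minimal energy, bounds their length from below, and propagates $L^\infty$ bounds across them on punctured discs. A second decomposition then leads from Theorem~\ref{thm:2} to Theorem~\ref{thm:1}. We use none of these steps. We prove Theorem~\ref{thm:1} directly and read off Theorem~\ref{thm:2} from it.

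The main object is the current
\[
J(v):=(v\times\p_1v,\ v\times\p_2v),\qquad v\in\E .
\]
It has the same length as $\na v$, it is divergence free exactly when $v$ is harmonic, and its curl consists of Jacobians. Let $P$ be the $L^2$ projection onto gradient fields. There are two steps.

\emph{The gradient part converges} (Proposition~\ref{prop:heat}). Along the flow,
\begin{equation}\label{eq:current}
\p_tJ-\na\Div J=2\,\p_tu\times\na u .
\end{equation}
Thus $PJ$ solves a linear heat equation, and by \eqref{eq:energy} the right side of \eqref{eq:current} lies in $L^2_tL^1_x$. In two dimensions, such a source contributes a term in $L^\infty_tL^2_x$. It follows that $PJ(u(t))$ converges strongly in $L^2$ as $t\to T_+$, with no selection of times.

\emph{This forces bubbling} (Proposition~\ref{prop:bubbling}). Take any sequence of maps with bounded energy along which $PJ$ converges. Subtract from $J$ the currents of the weak limit and of all the bubbles. Up to a small error, the remainder is $\na^\perp h_n$ with $h_n\to0$ in $\BMO$. The missing energy is the pairing of $J$ with this remainder, that is, the pairing of $h_n$ with a Jacobian. So it tends to zero.

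The $L^\infty$ statements then follow from $\eps$-regularity. Apart from textbook facts, the results used without proof are Theorems~\ref{thm:hm}, \ref{thm:clms} and~\ref{thm:lwp}.

Several ingredients come from earlier work. The conservation law for $J$ goes back to Shatah~\cite{Shatah}, Chen~\cite{Chen} and Rubinstein--Sternberg--Keller~\cite{RSK}, and \eqref{eq:current} combines it with the usual zero curvature identity. Its use together with Jacobian estimates is due to H\'elein~\cite{Helein}, and Lin--Rivi\`ere~\cite{LR} applied this structure to energy identities. Our linear heat estimate is the dual form of Tao's $L^2_tL^\infty_x$ bound \cite[Lemma~2.5]{Tao}, which appears in \cite{JLS} for a different purpose. Bubbles are extracted in the manner of Brezis--Coron~\cite{BC} and G\'erard~\cite{Gerard}.

The closest argument in overall design is Aryan's~\cite{Aryan}, for the energy-critical semilinear heat equation. He takes a profile decomposition at arbitrary times and, in dimensions $d\ge5$, removes the remainder using an $\dot H^{-1}$ bound on $\p_tu$ derived from the dissipation. To our knowledge, Proposition~\ref{prop:heat} and its application to bubbling are new. They rely on the symmetry of the sphere.

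\subsection{Notational conventions}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n$, and $X_n\ll Y_n$ if $X_n/Y_n\to0$. The $L^2(\R^2)$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\wto$ is weak convergence in $L^2$. Subsequences are not relabeled. We set $v_{b,\mu}(x):=v((x-b)/\mu)$ and $\na^\perp:=(-\p_2,\p_1)$.

The projection $P$ is the Fourier multiplier $\zeta\zeta^{T}/|\zeta|^2$, acting on the spatial index of a field $V=(V_1,V_2)\in L^2$. Thus $PV=0$ if and only if $\Div V=0$, and $V-PV=\na^\perp h$ for some $h\in H^1_{\loc}$. The seminorm $\|h\|_{\BMO}$ is the supremum over discs of the mean oscillation of $h$. Poincar\'e's inequality gives $\|h\|_{\BMO}\lesssim\|\na h\|$.

\section{Preliminaries}

\subsection{Properties of harmonic maps}

\begin{thm}[\cite{Helein,SU,Lemaire}]\label{thm:hm}
If $\om\in\E$ satisfies $\Delta\om+|\na\om|^2\om=0$ in the sense of distributions, then $\om$ is smooth and has a limit at infinity. Either $\om$ is constant or $E(\om)\ge4\pi$.
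\end{thm}

\begin{lem}[Conservation law]\label{lem:cons}
Let $v\in\E$. Then $|J(v)|=|\na v|$ a.e. If $PJ(v)=0$, then $v$ is a harmonic map.
\end{lem}

\begin{proof}
The first claim holds because $|v|=1$ and $v\cdot\p_kv=0$. For the same reason, if $\varphi\in C_c^\infty(\R^2;\R^3)$ then
\[
\sum_k(v\times\p_kv)\cdot\p_k(v\times\varphi)=\na v\cdot\na\varphi-|\na v|^2\,v\cdot\varphi .
\]
If $\Div J(v)=0$, the left side has integral zero, since $v\times\varphi\in H^1$ has compact support.
\end{proof}

The next lemma says that, seen from a point $y$, a bubble with parameters $(b,\mu)$ lives at distance comparable to $|b-y|+\mu$.

\begin{lem}[Location of a bubble]\label{lem:loc}
For each $v\in\E$,
\[
\lim_{R\to\infty}\ \sup_{b,y\in\R^2,\ \mu>0}E\big(v_{b,\mu};\R^2\setminus A_R(y,|b-y|+\mu)\big)=0 .
\]
\end{lem}

\begin{proof}
By scaling and translation we may take $b=0$ and $\mu=1$. Let $r=1+|y|$ and $R\ge4$. The disc $D(y,Rr)$ contains $D(0,R)$. The disc $D(y,r/R)$ has radius at most $2/\sqrt R$ if $|y|\le\sqrt R$, and is disjoint from $D(0,\sqrt R/2)$ otherwise. Since $e(v)\in L^1$, the claim follows.
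\end{proof}

Let $\om$ be a non-constant harmonic map. Small discs carry uniformly little of its energy and large discs centered at $0$ carry almost all of it, so $0<\lam(\om)<\infty$. Each disc in Definition~\ref{def:scale} carries more than half of the energy, so any two of them meet. Hence a minimizing sequence of discs is bounded, a center exists, and a change of variables gives
\begin{equation}\label{eq:scale}
\lam(\om_{b,\mu})=\lam(\om)\mu,\qquad |a(\om_{b,\mu})-b|\le\big(|a(\om)|+2\lam(\om)\big)\mu .
\end{equation}

We also recall the standard estimate for Jacobians.

\begin{thm}[Coifman--Lions--Meyer--Semmes \cite{CLMS}]\label{thm:clms}
Let $f,g,h\in H^1_{\loc}(\R^2)$ have gradients in $L^2$, and let $f$ be bounded. Then, with an absolute constant $C$,
\[
\Big|\int_{\R^2}f\,\na g\cdot\na^\perp h\,\ud x\Big|\le C\|\na f\|\,\|\na g\|\,\|h\|_{\BMO}.
\]
\end{thm}

For $h\in C_c^\infty$ the integral equals $-\int h\det(\na f,\na g)\,\ud x$. The estimate is then the bound of \cite{CLMS} for the Jacobian in the Hardy space $\mathcal H^1$, combined with $\mathcal H^1$--$\BMO$ duality~\cite{FS}. For general $h$, approximate $\na h$ in $L^2$ by gradients of test functions; both sides pass to the limit.

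\subsection{Properties of the harmonic map heat flow}

We need only the following part of Struwe's theory. It is stated for closed surfaces in \cite{Struwe85}; the planar version is the standing framework of \cite{JLS}.

\begin{thm}[Struwe \cite{Struwe85}]\label{thm:lwp}
For $u_0\in\E$, the maximal solution of \eqref{eq:hmhf} is smooth on $(0,T_+)\times\R^2$ and satisfies \eqref{eq:energy}. If $T_+<\infty$, there are $x\in\R^2$ and $\eps>0$ such that $\limsup_{t\to T_+}E(u(t);D(x,r))\ge\eps$ for all $r>0$.
\end{thm}

From now on $u$ is a fixed solution, $E_0:=E(u_0)$, and
\[
\eta(s):=\Big(\int_s^{T_+}\|\p_tu(\tau)\|^2\,\ud\tau\Big)^{1/2}.
\]
By \eqref{eq:energy}, $\eta(s)\le\sqrt{E_0}$ and $\eta(s)\to0$ as $s\to T_+$.

\subsubsection{Local energy estimates}

Integrate the identity $\p_te(u)=\Div(\p_tu\cdot\na u)-|\p_tu|^2$ against $\phi\in C^1_c(\R^2)$ and apply Cauchy--Schwarz. For $0<s\le t<T_+$ this gives
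\begin{equation}\label{eq:local}
\Big|\int\phi\,e(u(t))\,\ud x-\int\phi\,e(u(s))\,\ud x\Big|\le\sqrt{2E_0}\,\eta(s)\big(\|\phi\|_{L^\infty}+\sqrt{t-s}\,\|\na\phi\|_{L^\infty}\big).
\end{equation}

Suppose that $T_+<\infty$. By \eqref{eq:local}, the measures $e(u(t))\,\ud x$ converge vaguely as $t\to T_+$ to a finite measure $m$. The estimate \eqref{eq:local} remains true for $t=T_+$, with $m$ in place of $e(u(t))\,\ud x$. Moreover $\|u(t)-u(s)\|\le\sqrt{t-s}\,\eta(s)$, so $u(t)$ converges in $L^2_{\loc}$ to a map $u^*\in\E$. We let $\Sigma$ be the set of atoms of $m$. It is non-empty by Theorem~\ref{thm:lwp}.

The following fact is well known; compare \cite{Topping,JLS}.

\begin{lem}[No energy at the self-similar scale]\label{lem:ss}
Let $t_n\to T_+$ and $y\in\R^2$. Suppose that $\sigma(t_n)\lesssim r_n$, and that either $r_n\to0$ or $r_n\to\infty$. Then $E(u(t_n);A_R(y,r_n))\to0$ for every $R>1$.
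\end{lem}

\begin{proof}
Take $\phi\in C_c^1(\R^2\setminus\{0\})$ with $0\le\phi\le1$ and $\phi=1$ on $A_R(0,1)$, and set $\phi_n:=\phi_{y,r_n}$. Then $\phi_n\to0$ pointwise and $|\na\phi_n|\lesssim1/r_n$.

If $r_n\to\infty$, then $\sqrt{t_n}\lesssim r_n$. For fixed $s$, \eqref{eq:local} and dominated convergence give $\limsup_n\int\phi_ne(u(t_n))\,\ud x\le C\eta(s)$, with $C$ independent of $s$. Now let $s\to T_+$.

If $r_n\to0$, then $T_+<\infty$. Applying \eqref{eq:local} between the times $t_n$ and $T_+$, we get $\int\phi_ne(u(t_n))\,\ud x\le\int\phi_n\,\ud m+C\eta(t_n)\to0$.
\end{proof}

\subsubsection{Uniform convergence}

We include the short proof, by Schoen's method~\cite{Schoen}, of the standard $\eps$-regularity estimate \cite{Struwe85,Struwe88}.

\begin{lem}[$\eps$-regularity]\label{lem:eps}
There is an absolute constant $\eps_0>0$ such that, if $r^2<t<T_+$ and $E(u(s);D(x,r))\le\eps_0$ for all $s\in[t-r^2,t]$, then $|\na u(t,x)|\le2/r$.
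\end{lem}

\begin{proof}
Normalize $r=1$ and $(t,x)=(0,0)$. The function $w=|\na u|^2$ satisfies $(\p_t-\Delta)w=2w^2-2|\na^2u|^2\le2w^2$. Let $d(s,z)=1-\max(|s|^{1/2},|z|)$, and let $(s_0,z_0)$ maximize $d^2w$ on $[-1,0]\times\overline{D(0,1)}$. It suffices to show that the maximum is at most $4$.

Otherwise $\kappa:=w(s_0,z_0)^{-1/2}<d(s_0,z_0)/2$. On $Q=[s_0-\kappa^2,s_0]\times D(z_0,\kappa)$ we have $d\ge d(s_0,z_0)/2$, hence $w\le4\kappa^{-2}$ and $(\p_t-\Delta)w\le8\kappa^{-2}w$. The mean value inequality for subsolutions gives $\kappa^{-2}\le C\kappa^{-4}\int_Qw\le2C\eps_0\kappa^{-2}$ with $C$ absolute. This is false for small $\eps_0$.
\end{proof}

\begin{lem}[From energy to uniform convergence]\label{lem:unif}
Let $t_n\to T_+$, $y_n\in\R^2$, $0<\rho_n\le\sigma(t_n)$, and $v_n:=u(t_n,y_n+\rho_n\,\cdot)$.
\begin{enumerate}[(a)]
\item If $v_n$ converges in $H^1_{\loc}(\Omega)$, with $\Omega$ open, then it converges locally uniformly in $\Omega$.
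\item If \eqref{eq:hyp} holds, there is $p\in\Sp^2$ such that, along a subsequence, $\|u(t_n)-p\|_{L^\infty(A_R(y_n,\rho_n))}\to0$ for every $R>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K\subset\Omega$ be a closed disc. By strong convergence there is $r\in(0,\frac12)$ such that $E(v_n;D(x,2r))\le\eps_0/2$ for all $x\in K$ and all large $n$. Times $s\in[t_n-r^2\rho_n^2,t_n]$ satisfy $s\ge s_n:=t_n-\sigma(t_n)^2/4$, and $s_n\to T_+$. Apply \eqref{eq:local} with a cutoff equal to $1$ on $D(y_n+\rho_nx,r\rho_n)$ and supported in the doubled disc. For large $n$, all these $s$ and all $x\in K$, we obtain
\[
E\big(u(s);D(y_n+\rho_nx,r\rho_n)\big)\le\eps_0/2+C\eta(s_n)\le\eps_0 .
\]
Lemma~\ref{lem:eps} gives $|\na v_n|\le2/r$ on $K$, and the Arzel\`a--Ascoli theorem concludes.

(b) By Rellich's theorem, a subsequence of $v_n$ converges in $L^2_{\loc}$. By \eqref{eq:hyp}, $\na v_n\to0$ in $L^2_{\loc}(\R^2\setminus\{0\})$. So the limit is a constant $p\in\Sp^2$, and (a) applies with $\Omega=\R^2\setminus\{0\}$.
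\end{proof}

\subsection{Frames and profiles}\label{sec:frames}

A \emph{frame} is a sequence $(a_n,\lam_n)\in\R^2\times(0,\infty)$. It defines unitary operators $U_nV:=\lam_nV(a_n+\lam_n\,\cdot)$ on $L^2$, which commute with $P$. Two frames are \emph{orthogonal} if their parameters satisfy \eqref{eq:orth}; this relation is symmetric. We need three elementary facts. In the first two, $U_n$ and $U_n'$ belong to two frames.

\begin{enumerate}[(F1)]
\item If the frames are orthogonal, then $\int|U_n^{-1}V|\,|(U'_n)^{-1}W|\,\ud x\to0$ for all $V,W\in L^2$. In particular $U_n(U_n')^{-1}W\wto0$. Indeed, by density we may take $V,W$ bounded with compact support. The integral is then $O(\min(\lam_n/\lam_n',\lam_n'/\lam_n))$, and it vanishes once $|a_n-a_n'|/(\lam_n+\lam_n')$ is large.

\item If the frames are not orthogonal, there is a subsequence along which $U_n'V_n\wto0$ implies $U_nV_n\wto0$. Indeed, choose it so that $\lam_n/\lam_n'$ converges in $(0,\infty)$ and $(a_n-a_n')/\lam_n'$ converges in $\R^2$. Then $U_n'U_n^{-1}W$ converges strongly for each $W\in L^2$, and $\langle U_nV_n,W\rangle=\langle U_n'V_n,U_n'U_n^{-1}W\rangle$.

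\item Let $u_n\in\E$ have bounded energy. We call $v$ the \emph{profile} of $u_n$ in a frame if $u_n(a_n+\lam_n\,\cdot)\to v$ in $L^2_{\loc}$. By Rellich's theorem, every frame has a profile along a subsequence. Then $v\in\E$ and $U_n\na u_n\wto\na v$. Also $U_nJ(u_n)\wto J(v)$, since this bounded sequence is the product of a factor converging in $L^2_{\loc}$ and a factor converging weakly.
\end{enumerate}

\section{Proofs of the main results}

\subsection{A heat equation for the current}

\begin{prop}[Convergence of the gradient part]\label{prop:heat}
Write $J(t):=J(u(t))$. For $0<s\le t<T_+$,
\begin{equation}\label{eq:key}
\big\|PJ(t)-e^{(t-s)\Delta}PJ(s)\big\|\le\sqrt{2E_0}\,\eta(s).
\end{equation}
Consequently $PJ(t)$ converges strongly in $L^2$ as $t\to T_+$. The limit is $0$ if $T_+=\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:hmhf} we have $\Div J=u\times\Delta u=u\times\p_tu$. Therefore
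\[
\p_tJ_k-\p_k\Div J=\p_t(u\times\p_ku)-\p_k(u\times\p_tu)=2\,\p_tu\times\p_ku=:F_k ,
\]
which is \eqref{eq:current}. By Cauchy--Schwarz, $\|F(t)\|_{L^1}\le2\sqrt{2E_0}\,\|\p_tu(t)\|$. With the unitary Fourier transform in $x$, it follows that
\[
|\widehat F(t,\zeta)|\le\pi^{-1}\sqrt{2E_0}\,\|\p_tu(t)\|\qquad\text{for all }\zeta\in\R^2 .
\]
Since $J\in L^\infty_tL^2_x$ and $F\in L^2_tL^1_x$, the equation, integrated in time, may be tested against Schwartz functions. So we may take its Fourier transform. The function $g:=\zeta\cdot\widehat J/|\zeta|$ satisfies $\widehat{PJ}=\zeta g/|\zeta|$ and
\[
\p_tg+|\zeta|^2g=\zeta\cdot\widehat F/|\zeta| .
\]
For each $N$, this is a linear ODE with bounded coefficients in $L^2(\{|\zeta|\le N\})$, so Duhamel's formula applies. Put $f(\tau):=\|\p_tu(t-\tau)\|$ for $0<\tau<t-s$, and $f(\tau):=0$ otherwise. By Plancherel's theorem,
\begin{align*}
\big\|PJ(t)-e^{(t-s)\Delta}PJ(s)\big\|^2
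&\le\frac{2E_0}{\pi^2}\int_{\R^2}\Big(\int_0^\infty e^{-\tau|\zeta|^2}f(\tau)\,\ud\tau\Big)^2\ud\zeta\\
&=\frac{2E_0}{\pi}\int_0^\infty\!\!\int_0^\infty\frac{f(\tau)f(\tau')}{\tau+\tau'}\,\ud\tau\,\ud\tau'
\le2E_0\int_0^\infty f(\tau)^2\,\ud\tau .
\end{align*}
The last step is Hilbert's inequality \cite[Theorem~316]{HLP}. This proves \eqref{eq:key}.

For fixed $s$, the field $e^{(t-s)\Delta}PJ(s)$ converges in $L^2$ as $t\to T_+$, and its limit is $0$ if $T_+=\infty$. Since $\eta(s)\to0$ as $s\to T_+$, \eqref{eq:key} shows that $PJ(t)$ is Cauchy as $t\to T_+$, and that it tends to $0$ if $T_+=\infty$.
\end{proof}

\subsection{A criterion for bubbling}

The flow plays no role in this subsection.

\begin{prop}[Bubbling criterion]\label{prop:bubbling}
Let $u_n\in\E$ have bounded energy and converge to $\om_0$ in $L^2_{\loc}$. Assume that $PJ(u_n)$ converges strongly in $L^2$. Then, along a subsequence, there are pairwise orthogonal frames $(a_{j,n},\lam_{j,n})$, $0\le j\le M$, with $(a_{0,n},\lam_{0,n})=(0,1)$, in which $u_n$ has profiles $\om_0,\dots,\om_M$. The maps $\om_1,\dots,\om_M$ are non-constant and harmonic, and with $\om_{j,n}:=(\om_j)_{a_{j,n},\lam_{j,n}}$,
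\[
\Big\|\na u_n-\sum_{j=0}^M\na\om_{j,n}\Big\|\to0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the profiles are harmonic.} By (F3), the limit of $PJ(u_n)$ is $PJ(\om_0)$. Let $\om$ be the profile, along some subsequence, in a frame orthogonal to $(0,1)$. Then $PJ(\om)$ is the weak limit of
\[
PU_nJ(u_n)=U_nPJ(u_n)=U_nPJ(\om_0)+o_{L^2}(1),
\]
and this limit is zero by (F1). Thus $PJ(\om)=0$, and $\om$ is harmonic by Lemma~\ref{lem:cons}.

\emph{Step 2: extraction.} Suppose that, along some subsequence, we have pairwise orthogonal frames indexed by $0\le j\le M$, starting with $(0,1)$, and that the profiles $\om_1,\dots,\om_M$ exist and are non-constant. Let $U_{j,n}$ be the corresponding operators, so that $\na\om_{j,n}=U_{j,n}^{-1}\na\om_j$ and $J(\om_{j,n})=U_{j,n}^{-1}J(\om_j)$. Expanding the square and using (F1) and (F3), we find
\begin{equation}\label{eq:pyth}
\Big\|\na u_n-\sum_{j=0}^M\na\om_{j,n}\Big\|^2=\|\na u_n\|^2-\sum_{j=0}^M\|\na\om_j\|^2+o(1).
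\end{equation}
By Step 1 and Theorem~\ref{thm:hm}, this forces $4\pi M\le\sup_nE(u_n)$. We may therefore fix a subsequence and a family of frames for which $M$ is as large as possible. Set
\[
B_n:=J(u_n)-\sum_{j=0}^MJ(\om_{j,n}).
\]
By (F3) and the identity $|J(v)|=|\na v|$, the right side of \eqref{eq:pyth} equals $\langle J(u_n),B_n\rangle+o(1)$. It remains to prove that $\langle J(u_n),B_n\rangle\to0$.

\emph{Step 3: $U_nB_n\wto0$ for every frame.} It suffices to prove this along a further subsequence of any given subsequence. By (F1) and (F3) we have $U_{j,n}B_n\wto0$ for $0\le j\le M$. If the given frame fails to be orthogonal to one of these $M+1$ frames, we conclude by (F2). Otherwise, pass to a subsequence along which it has a profile. This profile is constant because $M$ is maximal, so $U_nJ(u_n)\wto0$. Also $U_nJ(\om_{j,n})\wto0$ for each $j$ by (F1). Hence $U_nB_n\wto0$.

\emph{Step 4: conclusion.} By Step 1, $PJ(\om_{j,n})=0$ for $j\ge1$. Hence $PB_n=PJ(u_n)-PJ(\om_0)\to0$ in $L^2$. Write
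\[
B_n=PB_n+\na^\perp h_n,\qquad h_n\in H^1_{\loc}(\R^2;\R^3).
\]
We claim that $\|h_n\|_{\BMO}\to0$. Choose a disc $D(a_n,\lam_n)$ on which the mean oscillation of $h_n$ is at least $\frac12\|h_n\|_{\BMO}$. Let $\tilde h_n$ be $h_n(a_n+\lam_n\,\cdot)$ minus its average over $D(0,1)$. Step 3, applied to the frame $(a_n,\lam_n)$, gives $\na^\perp\tilde h_n=U_n(B_n-PB_n)\wto0$. By Poincar\'e's inequality and Rellich's theorem, $\tilde h_n\to0$ in $L^1(D(0,1))$. This proves the claim.

Finally, $\langle J(u_n),\na^\perp h_n\rangle$ is a sum of six terms $\pm\int f\,\na g\cdot\na^\perp h$, where $f,g$ are components of $u_n$ and $h$ is a component of $h_n$. Theorem~\ref{thm:clms} yields
\[
|\langle J(u_n),B_n\rangle|\le\|\na u_n\|\,\|PB_n\|+C\|\na u_n\|^2\|h_n\|_{\BMO}\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\emph{Proof of (i).} Pass to a subsequence along which $u_n:=u(t_n)$ converges in $L^2_{\loc}$ to a map $\om_0$. By Proposition~\ref{prop:heat}, Proposition~\ref{prop:bubbling} applies. If $T_+<\infty$, then $\om_0=u^*$ and (i) follows. If $T_+=\infty$, then $PJ(\om_0)=0$, so $\om_0$ is harmonic. We discard it if it is constant, and otherwise count it among the bubbles, with the frame $(0,1)$. Again (i) follows.

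By (i) and (F1), the energy densities decouple:
\begin{equation}\label{eq:density}
\Big\|e(u(t_n))-e(u^*)-\sum_{j=1}^Me(\om_{j,n})\Big\|_{L^1}\to0 .
\end{equation}
Each bubble has energy at least $4\pi$. So by \eqref{eq:density} and Lemma~\ref{lem:loc}, there is $R_0>1$ such that for each $j$ and every sequence $y_n\in\R^2$,
\begin{equation}\label{eq:visible}
\liminf_{n\to\infty}E\Big(u(t_n);A_{R_0}\big(y_n,|a_{j,n}-y_n|+\lam_{j,n}\big)\Big)\ge2\pi .
\end{equation}

\emph{Proof of (ii).} If $T_+=\infty$, then \eqref{eq:visible} with $y_n=0$ and Lemma~\ref{lem:ss} rule out any subsequence with $\sigma(t_n)\lesssim|a_{j,n}|+\lam_{j,n}$. This is (ii).

If $T_+<\infty$, the same comparison shows that $|a_{j,n}|+\lam_{j,n}$ is bounded. Orthogonality to $(0,1)$ then gives $\lam_{j,n}\to0$, and we may assume that $a_{j,n}\to x_j$. Now $|a_{j,n}-x_j|+\lam_{j,n}\to0$. Comparing \eqref{eq:visible} for $y_n=x_j$ with Lemma~\ref{lem:ss}, we obtain $|a_{j,n}-x_j|+\lam_{j,n}\ll\sigma(t_n)$. Passing to the limit in \eqref{eq:density} gives
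\[
m=e(u^*)\,\ud x+\sum_{j=1}^ME(\om_j)\,\delta_{x_j}.
\]
Thus the $x_j$ are exactly the atoms of $m$. In particular $\Sigma$ is finite.

\emph{Proof of (iii).} Pass to a subsequence along which, for all $j$ and $k$, the ratio $\lam_{k,n}/\lam_{j,n}$ converges in $[0,\infty]$ and
\begin{equation}\label{eq:z}
(a_{k,n}-a_{j,n})/\lam_{j,n}\to z_{jk}\in\R^2\cup\{\infty\}.
\end{equation}
Fix $j$, and view the decomposition (i) in the $j$-th frame, where $v_n:=u(t_n,a_{j,n}+\lam_{j,n}\,\cdot)\to\om_j$ in $L^2_{\loc}$. The other terms behave as follows.
\begin{itemize}
\item The energy of $u^*$ tends to zero on compact sets, since $\lam_{j,n}\to0$ or $u^*$ is constant.
\item If $k\ne j$ and $k\notin\calK_j$, then $|a_{k,n}-a_{j,n}|+\lam_{k,n}\gg\lam_{j,n}$ by \eqref{eq:orth}. By Lemma~\ref{lem:loc}, the energy of the $k$-th bubble tends to zero on compact sets.
\item If $k\in\calK_j$, the energy of the $k$-th bubble concentrates at $z_{jk}$.
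\end{itemize}
Hence $v_n\to\om_j$ in $H^1_{\loc}(\Omega)$, where $\Omega=\R^2\setminus\{z_{jk}:k\in\calK_j\}$. By (ii) and Lemma~\ref{lem:unif}(a), the convergence is locally uniform in $\Omega$. For large $n$, the set in (iii) rescales into a fixed compact subset of $\Omega$, and (iii) follows.

\emph{Proof of (iv).} For each $x\in\Sigma$, apply Lemma~\ref{lem:ss} and Lemma~\ref{lem:unif}(b) with center $x$ and radius $\sigma(t_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

By Lemma~\ref{lem:ss}, the hypothesis \eqref{eq:hyp} holds for $y_n=y$ and $\rho_n=\sigma(t_n)$, whatever the sequence $t_n\to T_+$. So \eqref{eq:main} follows from the second assertion. As \eqref{eq:hyp} is inherited by subsequences, it is enough to prove that assertion along one subsequence.

Choose the subsequence so that Theorem~\ref{thm:1} and \eqref{eq:visible} hold, Lemma~\ref{lem:unif}(b) holds with some $p\in\Sp^2$, and the limits
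\[
q_j:=\lim_{n\to\infty}\frac{|a_{j,n}-y_n|+\lam_{j,n}}{\rho_n}\in[0,\infty]
\]
exist. If $0<q_j<\infty$, then \eqref{eq:visible} contradicts \eqref{eq:hyp}. If $q_j=\infty$, then $E(\om_{j,n};D(y_n,\rho_n))\to0$ by Lemma~\ref{lem:loc}. Also $E(u^*;D(y_n,\rho_n))\to0$, since $\rho_n\to0$ or $u^*$ is constant. With $\calJ:=\{j:q_j=0\}$, Theorem~\ref{thm:1}(i) therefore gives
\begin{equation}\label{eq:inner}
E\Big(u(t_n)-p-\sum_{j\in\calJ}(\om_{j,n}-\om_j(\infty));D(y_n,\rho_n)\Big)\to0 .
\end{equation}

We keep the maps $\om_{j,n}$, but from now on $a_{j,n}$ and $\lam_{j,n}$ denote their centers $a(\om_{j,n})$ and scales $\lam(\om_{j,n})$. By \eqref{eq:scale}, this multiplies each $\lam_{j,n}$ by a constant and moves each $a_{j,n}$ by $O(\lam_{j,n})$. The relation \eqref{eq:orth} and the sets $\calJ$ and $\calK_j$ are unaffected. So is Theorem~\ref{thm:1}(iii), because for large $n$ the new set with parameter $R$ lies in the old set with a larger fixed parameter. After a further extraction, the limits \eqref{eq:z} exist for the new parameters.

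Fix $R\ge2$ such that $R\ge2|z_{jk}|+2$ whenever $z_{jk}$ is finite. In Definition~\ref{def:d}, take the point $p$, the maps $\om_{j,n}$ with $j\in\calJ$, and the radii
\[
\xi=\rho_n/R,\qquad\nu=R\rho_n,\qquad\xi_j=\lam_{j,n}/R,\qquad\nu_j=R\lam_{j,n}.
\]
For large $n$ this configuration is admissible, because $q_j=0$ for $j\in\calJ$, and
\[
\calI_j=\{k\in\calJ\setminus\{j\}:z_{jk}\ne\infty\}.
\]
If $j\in\calJ$ and $k\in\calK_j$, then $q_k=0$. Hence $\calK_j\subset\calI_j$, and $D_j^*$ is contained in the set appearing in Theorem~\ref{thm:1}(iii).

We now go through the four lines in the definition of $\bfd$.
\begin{itemize}
\item The first line tends to zero by \eqref{eq:inner} and Theorem~\ref{thm:1}(iii).
\item The second tends to zero by Lemma~\ref{lem:unif}(b) and \eqref{eq:hyp}.
\item The third tends to zero by \eqref{eq:orth} and because $q_j=0$.
\item For large $n$ and $k\in\calI_j$, the point $a_{k,n}$ is at distance at least $R\lam_{j,n}/2$ from $\p D(a_{j,n},\nu_j)$. So the fourth line is at most $(2+2M)/R+2M^2/R^2$.
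\end{itemize}
Therefore
\[
\limsup_{n\to\infty}\bde\big(u(t_n);D(y_n,\rho_n)\big)\le\frac{2+2M}{R}+\frac{2M^2}{R^2}.
\]
Letting $R\to\infty$ completes the proof. \qed

\end{document}
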